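\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\zz}{\mathbb Z}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\laz}{\mathbb L}
\newcommand{\Ch}{\operatorname{Ch}}
\newcommand{\CH}{\operatorname{CH}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{question}[proposition]{Question}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{On anisotropic supports of numerically trivial cycles}
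\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a flexible field of characteristic zero, a cycle on $X$ which is numerically trivial modulo a prime $p$ is known to be a push-forward from a variety without points of degree prime to $p$. We determine when this variety can be found inside $X$. A numerically trivial class of codimension $r$ is always represented by a subvariety whose points of degree prime to $p$ are confined to codimension $pr$ in $X$. For $r\geq 2$, the exact range in which such points can be removed altogether is $\dim(X)<pr$, unless $r=1+p+\dots+p^{n-1}$ for some $n$, in which case it is $\dim(X)<p(r+p-1)$.
\end{abstract}

\section{Introduction}

Fix a prime $p$. A variety is called {\it anisotropic} if the degrees of its closed points are all divisible by $p$. A cycle coming from such a variety has trivial intersection numbers modulo $p$. The theory of isotropic motives of A.~Vishik \cite{Iso} rests on the converse statement, the Isotropy Conjecture \cite[Conjecture 4.7]{Iso}: over a flexible field, each numerically trivial class in $\Ch(X)=\CH(X)/p$ is a push-forward from an anisotropic variety.

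Extending the low-dimensional cases of \cite{Iso}, Vishik established this in \cite[Theorem 2.3]{IN} for $\dim(X)\leq 2p$, for cycles of dimension $<p$, and for cycles of codimension $r\leq p$ when $\dim(X)<p^2-p+r$. The core of that article is the case $r\leq p$, $\dim(X)<pr$. He later proved the whole Conjecture \cite[Theorem 4.12]{INM}, and disproved its $p$-primary and $p$-adic versions \cite{Prim}.

These theorems produce an anisotropic variety which maps to $X$. Its image need not be anisotropic: $p$ conjugate branches may meet in a rational point. What one learns about the cycle itself is that it can be chosen anisotropic away from a closed subset of codimension $r+1$ in $X$. So, the following stronger form of the Conjecture remains.

\begin{question}\label{question}
Let $X$ be smooth and projective over a flexible field. Is every numerically trivial class in $\Ch^r(X)$ represented by an anisotropic closed subvariety of $X$?
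\end{question}

In Theorem \ref{main} we improve the codimension $r+1$ to $pr$, with no restriction on $X$, and find all triples $(p,r,\dim(X))$ for which the answer to Question \ref{question} is positive. For most $r$ the condition is $\dim(X)<pr$. Thus, the inequality which limited the method of \cite{IN} is the true boundary for the stronger statement, while the restriction $r\leq p$ is not needed. The exceptions are the codimensions with $(p-1)r=p^n-1$. For these, if $r>1$, the answer stays positive for exactly $p(p-1)$ further dimensions.

The closest earlier work is that of O.~Benoist \cite{Be} on real varieties. He showed that, below the middle dimension, the kernel of the Borel--Haefliger map is generated by subvarieties without real points. Using the double point formula, he also gave counterexamples from the middle dimension on, when $r+1$ is not a power of $2$. Our first family of counterexamples is an analogue of his for all primes.

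We use \cite[Theorem 4.12]{INM} as an input. The bound $pr$ follows quickly by combining it with the theorem of J.~Koll\'ar and C.~Voisin on flat push-forwards \cite{KV}. Most of the work concerns the exceptional codimensions, where the locus of $p$-fold points cannot be avoided by counting dimensions and has to be made anisotropic. For this we show that Vishik's use of the deformation to the normal cone in \cite{INM} also controls this locus. The obstructions which we meet are numerical versions of his symmetric operations \cite{Sym}. We compute them by a fixed point formula in the spirit of Rost's degree formula, cf.~\cite{Me}.

\section{Anisotropic classes and anisotropic subvarieties}

Throughout, $k$ is a {\it flexible} field of characteristic zero, that is, $k=k_0(t_1,t_2,\ldots)$ with independent variables $t_i$. Let $X$ be a smooth connected projective variety over $k$ of dimension $d$. A class $u\in\Ch(X)$ is {\it numerically trivial} if $\deg(u\cdot x)=0\in\ff_p$ for all $x\in\Ch(X)$. The quotient by such classes is $\Ch_{Num}(X)$.

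Let $k_p$ be the fixed field of a Sylow pro-$p$ subgroup of the absolute Galois group of $k$. A scheme of finite type over $k$ is anisotropic if and only if it has no $k_p$-points. Any scheme mapping to an anisotropic one is anisotropic. Anisotropy is not affected by finite extensions of degree prime to $p$, nor by purely transcendental ones. The latter also leave Chow groups unchanged.

If $k'/k$ is finitely generated and purely transcendental, then $k'$ is isomorphic to $k$ over a subfield over which any given finite collection of varieties, maps and cycles is defined. So, as in \cite{Iso,IN}, we may replace $k$ by $k'$ in existence statements, and we do so without further comment.

\begin{theorem}[{\cite[Theorem 4.12]{INM}}]\label{vishik}
Every numerically trivial class in $\Ch(X)$ is a push-forward from a smooth projective anisotropic variety (possibly disconnected).
\end{theorem}

\begin{definition}
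A class $u\in\Ch(X)$ has {\it anisotropic support} if it lies in the image of $\Ch_*(Z)\to\Ch_*(X)$ for some anisotropic closed subscheme $Z\subset X$.
\end{definition}

Put $r_n=(p^n-1)/(p-1)$ for $n\geq 0$. For $r\geq 1$ define
$$
\beta(r)=\begin{cases}
\infty & \text{if } r=1,\\
p(r+p-1) & \text{if } r=r_n \text{ for some } n\geq 2,\\
pr & \text{otherwise.}
\end{cases}
$$

\begin{theorem}\label{main}
Let $k$ be flexible and $1\leq r\leq d$.
\begin{itemize}
\item[$(1)$] Every numerically trivial $u\in\Ch^r(X)$ is the class of a reduced closed subscheme $Z\subset X$ with smooth anisotropic normalisation, such that the closed points of $Z$ of degree prime to $p$ lie in a closed subset of dimension $\leq d-pr$.
\item[$(2)$] If $d<\beta(r)$, then every numerically trivial $u\in\Ch^r(X)$ is the class of an integral anisotropic closed subvariety of $X$.
\item[$(3)$] If $d\geq\beta(r)$, then there are a variety $X$ of dimension $d$, which is a twisted form of a product of projective spaces, and a numerically trivial $u\in\Ch^r(X)$ which does not have anisotropic support.
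\end{itemize}
\end{theorem}

For example, if $p=2$, the answer to Question \ref{question} in codimensions $2,3,4,5,6,7$ is positive exactly up to dimensions $3,7,7,9,11,15$, respectively.

\section{An outline of the proof}

In Section \ref{sec-generic} we represent $u$ by a finite map $f:Y\to X$ in general position, with $Y$ smooth and anisotropic. A $k_p$-point of $f(Y)$ has at least $p$ pre-images, and this only happens in codimension $pr$. This gives part (1).

To remove these points, we need the $p$-fold locus of $f$, divided by the cyclic group of order $p$, to be anisotropic. In Section \ref{sec-cyclic} we express the degrees of certain natural zero-cycles on this quotient through characteristic numbers of $f$ modulo $p^2$. The {\it Main construction} of Section \ref{sec-main} replaces $f$ by a map for which these degrees are the only obstruction.

The first obstruction is a class $\delta$ of codimension $pr$. If $r=r_n$, it can be cancelled with the help of an anisotropic hypersurface of degree $p$ and dimension $p^n-1$. Adams operations and the Wu formula then dispose of all other obstructions of codimension $<p(r+p-1)$, which gives part (2). For the remaining $r$, the class $\delta$ cannot be cancelled on a suitable Weil restriction. Applying the same obstruction to the Steenrod power $P^1(u)$ in place of $u$, we get counterexamples in the exceptional codimensions as well.

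\section{Generic sections and flat push-forwards}\label{sec-generic}

The following standard observation is used for linear systems in \cite{Iso,INM}.

\begin{lemma}\label{generic}
Let $S$ be a scheme of finite type over $k$, and let a vector bundle of rank $s$ on $S$ be generated by a finite-dimensional vector space $\Gamma$. Let $S_\eta\subset S_{k(\Gamma)}$ be the zero scheme of the generic element of $\Gamma$. Then $\dim(S_\eta)\leq\dim(S)-s$, and the Gysin map $\CH_{*+s}(S)\to\CH_*(S_\eta)$ is surjective. If $S$ is smooth, then so is $S_\eta$. If $S$ is irreducible, then $S_\eta$ is irreducible or empty.
\end{lemma}

\begin{proof}
The universal zero scheme in $S\times\Gamma$ is a vector bundle over $S$ of rank $\dim(\Gamma)-s$, and $S_\eta$ is its generic fibre over $\Gamma$.
\end{proof}

For a projective map $W\to X$, let $W^j_X$ be the $j$-th fibre power, and $F_j(W/X)\subset W^j_X$ the open subscheme of tuples of distinct points. The group $G=\zz/p$ acts on $W^p_X$ by cyclic shifts, freely on $F_p(W/X)$.

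Call a vector bundle $\cE$ on $W$ {\it positive} if it is a globally generated bundle twisted by at least the $(d+p^2)$-th power of a very ample line bundle. For $j\leq d+p^2$, the space $H^0(W,\cE)$ then generates the bundle $\cE^{\boxplus j}=\bigoplus_i pr_i^*\cE$ on $F_j(W/X)$. For $j=p$, it also generates the descent of this bundle to $F_p(W/X)/G$. If $Y\subset W$ is the zero scheme of the generic section of $\cE$, the corresponding zero schemes are $F_j(Y/X)$ and $F_p(Y/X)/G$. So Lemma \ref{generic} applies to them, and to their parts lying over any locally closed subset of $X$ defined over $k$.

Let $\Omega^*$ be the algebraic cobordism of \cite{LM}, with coefficient ring $\laz$. Recall that $\Omega^*(X)\otimes_{\laz}\zz=\CH^*(X)$, and that a graded $\laz$-submodule of $\Omega^*(X)$ which surjects onto $\CH^*(X)$ is the whole module. Let $\cA(X)\subset\Omega^*(X)$ be the submodule of push-forwards from smooth projective anisotropic varieties. It contains $p\,\Omega^*(X)$, because $k$ has an extension of degree $p$.

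For a map $f:Y\to X$ of smooth projective varieties put $N_f=f^*T_X-T_Y\in K_0(Y)$. Any polynomial $\varphi$ in Chern classes defines an additive map
$$
S_\varphi:\Omega^*(X)\to\CH^*(X),\qquad [f:Y\to X]\mapsto f_*\varphi(N_f).
$$
These are the Chow traces of the Landweber--Novikov operations \cite[Example 4.1.25]{LM}. They are the integral combinations of the coefficients of a ring homomorphism $h:\Omega^*(X)\to\CH^*(X)[b_1,b_2,\ldots]$. With $B(\lambda)=\lambda+b_1\lambda^2+b_2\lambda^3+\dots$, it satisfies
\begin{equation}\label{hur}
h(c_1^\Omega(L))=B(c_1(L)),\qquad
h(f_*y)=f_*\Big(h(y)\prod_\lambda B(\lambda)/\lambda\Big),
\end{equation}
where $L$ is a line bundle and $\lambda$ runs over the Chern roots of $N_f$.

\begin{theorem}[{Koll\'ar--Voisin \cite[Theorem 1.6]{KV}}]\label{kv}
The Chow group of a smooth projective variety $M$ over a field of characteristic zero is generated by the classes $g_*(c_1(L_1)\cdots c_1(L_s))$, where $W$ is smooth and projective, $g:W\to M$ is flat, and the $L_i$ are line bundles on $W$.
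\end{theorem}

We need the following consequence of it. For the extension of the smoothing theorem of \cite{KV} to cobordism, see \cite{Hu}.

\begin{definition}
A map $f:Y\to X$ is {\it good} (of codimension $r$) if $Y$ is non-empty, smooth, projective, anisotropic, of pure dimension $d-r$, and $\dim F_j(Y/X)\leq d-jr$ for all $j\geq 1$. Here negative dimension means that the scheme is empty.
\end{definition}

For $r\geq 1$, a good map is finite and birational onto its image.

\begin{proposition}\label{moving}
Let $1\leq r\leq d$. Every $w\in\cA(X)$ of codimension $r$ is congruent modulo $p^2\,\Omega^*(X)$ to the class of a good map.
\end{proposition}

\begin{proof}
Using a graph, write $w$ as a push-forward from $Q\times X$, with $Q$ smooth, projective and anisotropic. In $\Omega^*(Q\times X)$ consider the subgroup generated by the classes $g_*(c_1^\Omega(L_1)\cdots c_1^\Omega(L_s))$, with $g:W\to Q\times X$ as in Theorem \ref{kv}. It is an $\laz$-submodule, since $W$ may be multiplied by any smooth projective variety. It surjects onto the Chow group, and so it is everything.

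Hence, modulo $p^2$, the class $w$ is a non-empty sum, with repetitions allowed, of classes
$$
(g_a)_*\big(c_1^\Omega(L_{a,1})\cdots c_1^\Omega(L_{a,s_a})\big),
$$
where $W_a$ is smooth, projective and anisotropic, and $g_a:W_a\to X$ is flat of relative dimension $s_a-r$. For a line bundle $H$ we have $c_1^\Omega(H^{\otimes p^m})\equiv 0 \pmod{p^2}$ for $m\gg0$. So, after twisting, we may assume that all $L_{a,i}$ are positive.

Let $W=\coprod_a W_a$, let $\cE$ be equal to $\bigoplus_i L_{a,i}$ on $W_a$, and let $Y$ be the zero scheme of its generic section. It is smooth, non-empty and anisotropic, and it represents $w$ modulo $p^2$. By flatness, $W_{a_1}\times_X\dots\times_X W_{a_j}$ has dimension $d+\sum_i(s_{a_i}-r)$, while $\cE^{\boxplus j}$ has rank $\sum_i s_{a_i}$ there. Lemma \ref{generic} gives $\dim F_j(Y/X)\leq d-jr$ for $j\leq d+1$. In particular, $F_{d+1}(Y/X)$ is empty, and so the bound holds for all $j$.
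\end{proof}

\begin{lemma}\label{orbits}
Let $f:Y\to X$ be projective, with $Y$ anisotropic, and let $x$ be a $k_p$-point of $f(Y)$. Then $f^{-1}(x)$ has at least $p$ geometric points. If it has fewer than $p^2$, then $F_p(Y/X)/G$ has a $k_p$-point.
\end{lemma}

\begin{proof}
The Galois group of $k_p$ is a pro-$p$ group, and it acts on the geometric points of the fibre without fixed points. So the size of each orbit is a positive power of $p$. On an orbit of size $p$ the group acts through the powers of a $p$-cycle. Ordering the orbit along this cycle gives the required point.
\end{proof}

\section{Cyclic powers and Steenrod operations}\label{sec-cyclic}

We use equivariant Chow groups \cite{EG}. All equivariant computations are made after base change to $k(\mu_p)$, and the test classes $x,z$ below are taken over this field. This affects neither anisotropy nor degrees of zero-cycles. For a trivial action we then have $\CH^*_G(Y)=\CH^*(Y)[t]/(pt)$.

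For a virtual bundle $E$ with Chern roots $\lambda$, define integral classes $q_l(E)$ of degree $l(p-1)$ by $q(E)=\sum_l q_l(E)=\prod_\lambda(1+\lambda^{p-1})$. Put
$$
e(E)=\prod_\lambda(\lambda^{p-1}-t^{p-1})=\sum_l q_l(E)\,(-t^{p-1})^{\rk(E)-l}\in\Ch^*(Y)[t,t^{-1}].
$$
For smooth $Y$, the equivariant Euler class of the normal bundle of the diagonal $\Delta:Y\to Y^p$ is $e(T_Y)$ modulo $p$. A class $z\in\CH^{|z|}(Y)$ has an external power $z^{\boxtimes p}\in\CH^*_G(Y^p)$, compatible with pull-backs. The Steenrod operations $P=\sum_l P^l$ of \cite{Br} satisfy
\begin{equation}\label{steen}
\Delta^*(z^{\boxtimes p})=\sum_l P^l(z)(-t^{p-1})^{|z|-l},\qquad
P(f_*y)=f_*\big(P(y)\,q(N_f)\big)
\end{equation}
modulo $p$. By a {\it transfer} we mean the image of a non-equivariant class under the induction map $\CH\to\CH_G$. Transfers form an ideal and are preserved by pull-backs and push-forwards.

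\begin{lemma}\label{cells}
Let $C$ be a smooth projective cellular variety. Then $\CH^*_G(X\times C^p)$, with $G$ acting trivially on $X$, is additively generated by transfers and by the classes $x\,t^i z^{\boxtimes p}$, where $x\in\CH^*(X)$, $i\geq0$ and $z\in\CH^*(C)$ is homogeneous.
\end{lemma}

\begin{proof}
Stratify $C^p$ by products of cells and use localisation. Products whose factors are not all equal are permuted freely, and they contribute transfers. For a cell $A$, the stratum $X\times A^p$ is an equivariant vector bundle over $X$. It contributes the classes $x\,t^i[\overline A]^{\boxtimes p}$.
\end{proof}

Now let $Y$ be smooth, projective, equidimensional and anisotropic. The closed subset of $Y^p/G$ formed by tuples with a repeated entry is anisotropic. Indeed, a $k_p$-point of it would give a non-empty Galois-stable set of fewer than $p$ points of $Y$. So the degree modulo $p$ is well defined on $\CH_0$ of any open subset of $Y^p/G$ which contains the tuples of distinct points, and it is compatible with restrictions between such subsets. Define
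$$
D_Y:\CH^G_0(Y^p)\to\CH_0\big((Y^p\setminus\Delta)/G\big)\xrightarrow{\deg}\ff_p.
$$
It vanishes on transfers, since $Y^p$ is anisotropic. Note also that the degree of a class in $\Ch_0(Y)$ is well defined modulo $p^2$. Write $[\,\cdot\,]_0$ for the coefficient of $t^0$.

\begin{lemma}\label{fixed}
For $\alpha\in\CH_0^G(Y^p)$ with underlying non-equivariant class $\bar\alpha$,
$$
p\cdot D_Y(\alpha)\equiv\deg(\bar\alpha)-\deg\big[\Delta^*(\alpha)\,e(T_Y)^{-1}\big]_0\pmod{p^2}.
$$
\end{lemma}

\begin{proof}
Both sides are additive. By localisation, the group is generated by the classes $\Delta_*(\gamma)$ and by the pre-images of closed points of $(Y^p\setminus\Delta)/G$. In the first case $D_Y(\alpha)=0$, and both terms on the right are equal to $\deg[\gamma]_0$ by the self-intersection formula. In the second case $\Delta^*(\alpha)=0$, and $\deg(\bar\alpha)$ is $p$ times the degree of the point.
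\end{proof}

Let $f:Y\to X$ be a map, with $Y$ as above of dimension $d-r$. For homogeneous $x\in\CH^*(X)$, $z\in\CH^*(Y)$ and $i\geq0$ such that
\begin{equation}\label{degrees}
|x|+i+p(r+|z|)=d,
\end{equation}
define the {\it $p$-fold point number}
$$
\la x\,t^i;z\ra_f=D_Y\big((f^{\times p})^*(\Delta_X)_*(x\,t^i)\cdot z^{\boxtimes p}\big)\in\ff_p.
$$

\begin{proposition}\label{numbers}
\begin{itemize}
\item[$(a)$] Put $\epsilon_0=1$, and $\epsilon_i=0$ for $i>0$. Then
$$
p\,\la x\,t^i;z\ra_f\equiv\epsilon_i\deg\big(x\,(f_*z)^p\big)-\deg\Big(f^*x\cdot\big[t^i\,e(N_f)\,\Delta^*(z^{\boxtimes p})\big]_0\Big)\pmod{p^2}.
$$
In particular, this number depends only on $z$ modulo $p$, it vanishes unless $(p-1)\mid i$, and
\begin{equation}\label{basic}
p\,\la x;1\ra_f\equiv\deg\Big(x\cdot\big((f_*[Y])^p-f_*q_r(N_f)\big)\Big)\pmod{p^2}.
\end{equation}
\item[$(b)$] There is a class $\delta\in\CH^{pr}(X)$, defined over $k$ and supported on $f(Y)$, with $\la x;1\ra_f=\deg(\delta\cdot x)$ in $\ff_p$ for all $x$. So these numbers vanish if $f(Y)$ is anisotropic.
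\item[$(c)$] For $l\geq1$,
$$
(r+l-1)\,\la x\,t^{l(p-1)};1\ra_f=\big\la\big(P^1(x)-q_1(T_X)x\big)\,t^{(l-1)(p-1)};1\big\ra_f.
$$
\end{itemize}
\end{proposition}

\begin{proof}
$(a)$ The restriction of $(\Delta_X)_*(xt^i)$ to the diagonal is $xt^ie(T_X)$. Now apply Lemma \ref{fixed} and the projection formula. By (\ref{steen}), only powers of $t^{p-1}$ occur in $e(N_f)\Delta^*(z^{\boxtimes p})$.

$(b)$ The refined pull-back of $[\Delta_X]$ is an equivariant class of dimension $d-pr$ on $Y^p_X$, defined over $k$. It gives a class on $(Y^p_X\setminus\Delta)/G$. Extend this class to $Y^p_X/G$, and let $\delta$ be the push-forward to $X$. As the image of $\Delta$ is anisotropic, the claim follows from the projection formula.

$(c)$ The smooth variety $U=(Y^p\setminus\Delta)/G$ has a smooth projective compactification dominating $Y^p/G$, with anisotropic boundary. Applying (\ref{steen}) to its structure map, we get the Wu formula
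\begin{equation}\label{wu}
D_Y\big(P^1(\alpha)-q_1(T_{Y^p})\,\alpha\big)=0\qquad\text{for }\alpha\in\Ch^G_{p-1}(Y^p).
\end{equation}

Next, we claim that $q_1(E^{\boxplus p})=-\rk(E)\,t^{p-1}$ modulo $p$ and transfers, for every $E\in K_0(Y)$. Both sides are additive, and $K_0(Y)$ is generated by globally generated bundles. So it is enough to treat a bundle on a Grassmannian. There, by Lemma \ref{cells}, a class of degree $p-1<p$ is a multiple of $t^{p-1}$ modulo transfers. The multiple is found by restriction to a fixed point, which gives $\rk(E)\sum_{j=1}^{p-1}(jt)^{p-1}=-\rk(E)t^{p-1}$.

Take $y=x\,t^{(l-1)(p-1)}$ and $\alpha=(f^{\times p})^*(\Delta_X)_*(y)$. We have $T_{Y^p}=(f^{\times p})^*T_{X^p}-N_f^{\boxplus p}$. By (\ref{steen}) for $\Delta_X$ and the claim, modulo transfers,
$$
P^1(\alpha)-q_1(T_{Y^p})\alpha=(f^{\times p})^*(\Delta_X)_*\big(P^1(y)-q_1(T_X)\,y-r\,t^{p-1}y\big).
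$$
Since $P^1(y)=P^1(x)\,t^{(l-1)(p-1)}-(l-1)\,x\,t^{l(p-1)}$, the assertion follows from (\ref{wu}).
\end{proof}

\section{The Main construction}\label{sec-main}

The geometric construction below is that of the proof of \cite[Theorem 4.8]{INM}, carried out modulo $p^2$. The new point is its effect on multiple points.

\begin{proposition}\label{criterion}
Let $1\leq r\leq d<p(r+p-1)$, and let $f:Y\to X$ be a good map of codimension $r$. Suppose that $\la x\,t^i;z\ra_f=0$ for all $x,i,z$ satisfying {\rm(\ref{degrees})}, where $z$ is a polynomial in the Chern classes of $N_f$. Then $f_*[Y]\in\Ch^r(X)$ is the class of an integral anisotropic closed subvariety.
\end{proposition}

\begin{proof}
{\it Step 1: the ambient variety.} For $m\gg0$, the bundle $f^*T_X\oplus T_Y^{\oplus(p^m-1)}$ has the same Chern classes modulo $p^2$ as $N_f$. Twist it by a large power, divisible by $p^2$, of an ample line bundle. This keeps the Chern classes modulo $p^2$, and makes the bundle the restriction of the tautological quotient $\cQ$ under a closed embedding of $Y$ into a Grassmannian $\Gr$.

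Put $C=\Gr\times\pp^{\rk(\cQ)-r}$ and $T=X\times C$. Embed $Y$ into $T$ using $f$, the above embedding, and a constant map to the last factor. Then:
\begin{itemize}
\item the image of $\Ch^*(C)\to\Ch^*(Y)$ is generated by the Chern classes of $N_f$;
\item the bundle $\cV=\cQ\oplus T_{\Gr}$, restricted to $Y$, has the same rank as the normal bundle $N_{Y/T}$, and the same Chern classes modulo $p^2$.
\end{itemize}

Let $W$ be the blow-up of $T\times\pp^1$ in $Y\times0$, with exceptional divisor $E=\pp(N_{Y/T}\oplus O)$. Identify $Y\subset T$ with $Y\times\infty\subset T\times\infty\subset W$. Put $\cE=O(E)\oplus\cV(-E)$. Its rank is $s=\dim(C)+r+1$.

The proper transform of $Y\times\pp^1$ gives a rational equivalence between $Y$ and the section $\pp(O)\subset E$. The latter is the zero scheme of a regular section of $N_{Y/T}\otimes O(-E)|_E$. Hence,
\begin{equation}\label{euler}
[Y]\equiv c_s(\cE)\quad\text{and}\quad c_i(N_{Y/W})\equiv c_i(\cE)|_Y\pmod{p^2}.
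\end{equation}
Twisting $\cE$ by a large power, divisible by $p^2$, of an ample line bundle, we make it positive and keep (\ref{euler}).

{\it Step 2: the new subvariety.} Let $Y'\subset W$ be the zero scheme of the generic section of $\cE$, and $f':Y'\to X$ the projection. By positivity and Lemma \ref{generic}, $Y'$ is non-empty, smooth and irreducible, of dimension $d-r$. By (\ref{euler}), for any polynomial $\varphi$ in Chern classes,
\begin{equation}\label{same}
\varphi(T_{Y'})\cap[Y']\equiv\varphi(T_W-\cE)\,c_s(\cE)\equiv\varphi(T_Y)\cap[Y]\quad\text{in }\CH^*(W)/p^2.
\end{equation}
Since $\CH^*(W)\to\CH^*(Y')$ is surjective and $Y$ is anisotropic, $Y'$ is anisotropic.

Over $X\setminus f(Y)$, the fibres of $W\to X$ have dimension $s-r$. Since $f$ is finite and $E$ is a $\pp^{s-1}$-bundle over $Y$, all fibres have dimension $\leq s-1$. So, for $j\leq d+p^2$, Lemma \ref{generic} gives
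\begin{equation}\label{dims}
\dim F_j(Y'/X)|_{X\setminus f(Y)}\leq d-jr,\qquad \dim F_j(Y'/X)|_{R}\leq\dim(R)-j,
\end{equation}
where $R\subset X$ is any closed subset defined before the generic section was chosen. Taking $j=2$ and $R=f(Y)$, we get $\dim F_2(Y'/X)<d-r$. So $f'$ is birational onto its image $Z$, and $[Z]=f'_*[Y']=f_*[Y]$ in $\Ch^r(X)$. It remains to prove that $Z$ is anisotropic.

{\it Step 3: reduction to $p$-fold points.} Let $\xi$ be a $k_p$-point of $Z$. We claim that it has fewer than $p^2$ pre-images in $Y'$. If $\xi\notin f(Y)$, this follows from (\ref{dims}), because $d<p(r+p-1)\leq p^2r$. If $\xi\in f(Y)$, then, by Lemma \ref{orbits}, $\xi$ lies in the closure $R$ of the image of $F_p(Y/X)$. As $f$ is good, $\dim(R)\leq d-pr<p^2$, and (\ref{dims}) applies again. By Lemma \ref{orbits}, it is therefore enough to show that $\Lambda=F_p(Y'/X)/G$ is anisotropic.

{\it Step 4: zero-cycles on $\Lambda$.} We may extend the field to $k(\mu_p)$. By Lemma \ref{generic}, any zero-cycle class on $\Lambda$ is the Gysin pull-back of a class on $F_p(W/X)/G$. Extend the latter to $\gamma\in\CH^G_{ps}(W^p_X)$, and denote the push-forward of $\gamma$ to $W^p$ by the same letter. The degree of our zero-cycle modulo $p$ is $D_{Y'}(\gamma|_{(Y')^p})$.

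By Lemma \ref{fixed}, this number is determined by $\gamma$ and the classes $\varphi(T_{Y'})\cap[Y']\in\CH^*(W)/p^2$. Indeed, the first term of that formula is $\deg(\bar\gamma\cdot[Y']^{\times p})$. The second is a sum of intersection numbers of such classes with integral lifts of the coefficients of $\Delta_W^*(\gamma)$. So (\ref{same}) gives
$$
D_{Y'}(\gamma|_{(Y')^p})=D_Y(\gamma|_{Y^p}).
$$
The restriction to $Y^p$ factors through $T^p$. Since $\gamma$ is supported on $W^p_X$, the class $\gamma|_{T^p}$ is a push-forward from $W^p_X\cap T^p=X\times C^p$. By Lemma \ref{cells}, and because $D_Y$ kills transfers, $D_Y(\gamma|_{Y^p})$ is a linear combination of the numbers $\la x\,t^i;z|_Y\ra_f$ with $z\in\CH^*(C)$. These vanish by Step 1 and our assumption. Thus, $\Lambda$ is anisotropic.
\end{proof}

\section{Proof of the Main Theorem}

Let $u\in\Ch^r(X)$ be numerically trivial. By Theorem \ref{vishik}, it lifts to $\cA(X)$. By Proposition \ref{moving}, it is then represented by a good map $f_0:Y_0\to X$. Its image $Z$ has normalisation $Y_0$, and $[Z]=u$. By Lemma \ref{orbits}, all $k_p$-points of $Z$ lie in the closure of the image of $F_p(Y_0/X)$, which has dimension $\leq d-pr$. This proves part $(1)$.

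We turn to part $(2)$. If $r=1$, represent $u$ by a very ample divisor. The generic member of its linear system is integral and anisotropic by Lemma \ref{generic}; this is the argument of \cite{Iso}. If $d<pr$, then (\ref{degrees}) has no solutions, and Proposition \ref{criterion} applies to $f_0$. The remaining case follows from Proposition \ref{criterion} and the next statement.

\begin{proposition}\label{exceptional}
Let $r=r_n$ with $n\geq2$, and $pr\leq d<p(r+p-1)$. Then $u$ is represented by a good map satisfying the assumption of Proposition \ref{criterion}.
\end{proposition}

\begin{proof}
{\it Cancelling $\delta$.} Let $V\subset\pp^{p^n}$ be the generic hypersurface of degree $p$. It has dimension $(p-1)r$, and it is anisotropic by Lemma \ref{generic}. If $\eta$ is the hyperplane class, then
$$
q(-T_V)=\big(1+(p\eta)^{p-1}\big)(1+\eta^{p-1})^{-p^n-1}\equiv(1+\eta^{p-1})^{-1}\pmod p.
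$$
Hence, $\deg q_r(-T_V)\equiv(-1)^rp\pmod{p^2}$.

Let $\delta$ be the class of Proposition \ref{numbers}$(b)$ for $f_0$, and put $u_0=(f_0)_*[Y_0]\in\CH^r(X)$. Represent $(-1)^r\delta$ modulo $p$ by a map from a smooth projective variety $Y_1$ of dimension $d-pr$. Consider
$$
g:Y_0\sqcup(V\times Y_1)\to X,
$$
and let $w\in\cA(X)$ be its class. The image of $w$ in $\CH^r(X)$ is still $u_0$, while
$$
S_{q_r}(w)=(f_0)_*q_r(N_{f_0})+\deg q_r(-T_V)\cdot[Y_1]\equiv(f_0)_*q_r(N_{f_0})+p\,\delta\pmod{p^2}.
$$
So (\ref{basic}) gives
\begin{equation}\label{cancel}
\deg\big(x\cdot(u_0^p-S_{q_r}(w))\big)\equiv0\pmod{p^2}\quad\text{for all }x.
\end{equation}

{\it Averaging over Adams operations.} For an integer $a$ prime to $p$ put
$$
\psi_a=g_*\Big(\prod_\mu\frac{[a](\mu)}{a\mu}\Big)\in\cA(X)\otimes\zz_{(p)},
$$
where $\mu$ runs over the $\Omega$-roots of $N_g$ and $[a]$ is the formal multiplication by $a$. By (\ref{hur}), $h(\psi_a)=g_*\big(\prod_\lambda B(a\lambda)/(a\lambda)\big)$. This says that $S_\varphi(\psi_a)=a^{|\varphi|}S_\varphi(w)$ for homogeneous $\varphi$ of degree $|\varphi|$.

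Average the $\psi_a$ over integers $a$ representing the $(p-1)$-st roots of unity in $\zz/p^2$. By Proposition \ref{moving}, the result is represented modulo $p^2$ by a good map $f:Y\to X$. Modulo $p^2$ we have
\begin{equation}\label{typical}
f_*\varphi(N_f)\equiv\begin{cases}S_\varphi(w)&\text{if }(p-1)\text{ divides }|\varphi|,\\0&\text{otherwise.}\end{cases}
\end{equation}
In particular, $f_*[Y]\equiv u_0$, and so $f$ represents $u$.

{\it Vanishing of the numbers.} Let $z$ be a homogeneous polynomial in the Chern classes of $N_f$, and let $x,i,z$ satisfy (\ref{degrees}). By Proposition \ref{numbers}$(a)$, we may assume that $i=l(p-1)$. Since $d<p(r+p-1)$, we have $|z|<p-1$ and $l<p$.

Suppose $|z|>0$. Then $f_*z\equiv0\pmod{p^2}$ by (\ref{typical}). By (\ref{steen}), the class $[t^ie(N_f)\Delta^*(z^{\boxtimes p})]_0$ is a polynomial in the Chern classes of $N_f$ of degree $i+(p-1)r+p|z|$. This degree is congruent to $|z|$ modulo $p-1$, and so is not divisible by $p-1$. By (\ref{typical}), both terms in Proposition \ref{numbers}$(a)$ vanish modulo $p^2$.

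It remains to consider $z=1$. For $l=0$ the number vanishes by (\ref{basic}), (\ref{cancel}) and (\ref{typical}). Since $r\equiv1\pmod p$, the factor $r+l-1$ is invertible modulo $p$ for $1\leq l<p$. So Proposition \ref{numbers}$(c)$ gives the vanishing for these $l$ by induction.
\end{proof}

This completes the proof of part $(2)$. For part $(3)$ we need a situation in which the first obstruction does not depend on the representative.

\begin{proposition}\label{invariance}
Let $d=pr$. Suppose that, for every $n\geq0$ with $r_n\leq r$,
\begin{equation}\label{hyp}
\deg P^{\,r-r_n}(y)=0\in\ff_p\qquad\text{for all }y\in\Ch^{r+p^n-1}(X).
\end{equation}
Then, for maps $f:Y\to X$ from smooth projective anisotropic varieties of pure dimension $d-r$, the number $\la1;1\ra_f$ depends only on $f_*[Y]\in\Ch^r(X)$. If it is non-zero, then this class does not have anisotropic support.
\end{proposition}

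\begin{proof}
Let $\mathfrak m$ be the kernel of $\laz\to\ff_p$. The $p$-th power of a class, taken modulo $p^2$, depends only on this class modulo $p$. So, by (\ref{basic}), we have to show that $\theta(w):=\deg S_{q_r}(w)$ is divisible by $p^2$ for any $w\in\cA(X)\cap\mathfrak m\,\Omega^*(X)$ of codimension $r$.

Let $a\in\mathfrak m$ be homogeneous and $y\in\Omega^{r+\dim(a)}(X)$. Then $\theta(ay)=0$, unless $\dim(a)=j(p-1)$ with $0\leq j\leq r$. In the latter case,
$$
\theta(ay)=S_{q_j}(a)\cdot\deg S_{q_{r-j}}(y).
$$
The first factor is divisible by $p$. This is clear for $j=0$, and for $j>0$ it follows from (\ref{steen}) for a map to the point. Again by (\ref{steen}), the second factor is congruent modulo $p$ to $\deg P^{r-j}(\bar y)$, where $\bar y$ is the image of $y$ in $\Ch^*(X)$. It follows that $\theta$ vanishes modulo $p^2$ on $\mathfrak m\,\cA(X)$.

Let $I(p)\subset\laz$ be the ideal of elements with all Chern numbers divisible by $p$. It is generated by elements $v_n$ of dimension $p^n-1=r_n(p-1)$, $n\geq0$, where $v_0=p$; see \cite{La}. So, by (\ref{hyp}), $\theta$ also vanishes modulo $p^2$ on $I(p)\,\Omega^*(X)=\sum_n v_n\Omega^*(X)$.

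Choose homogeneous $y_i\in\Omega^*(X)$ lifting a basis of $\Ch^*_{Num}(X)$. By Theorem \ref{vishik}, the submodule $\sum_i\laz y_i+\cA(X)$ surjects onto $\CH^*(X)$, and so it equals $\Omega^*(X)$. Hence $w=\sum_i a_iy_i+w'$, with $a_i\in\mathfrak m$ and $w'\in\mathfrak m\,\cA(X)$. Since $w-w'\in\cA(X)$, we get
$$
\sum_i h(a_i)\,h(y_i)=0\quad\text{in }\Ch^*_{Num}(X)[b_1,b_2,\ldots].
$$
Here $h(y_i)$ is $\bar y_i$ plus terms of larger codimension, so these elements are linearly independent over $\ff_p[b_1,b_2,\ldots]$. Thus all $a_i$ lie in $I(p)$, and $p^2$ divides $\theta(w)$.

Finally, a class with anisotropic support is represented modulo $p$ by an effective cycle on an anisotropic subscheme. Resolving its components, we get a representative $f'$ with anisotropic image. Then $\la1;1\ra_{f'}=0$ by Proposition \ref{numbers}$(b)$.
\end{proof}

Let $K/k$ be an extension of degree $p$, and $M$ a product of projective spaces of dimension $m\geq1$. Let $X=R_{K/k}(M_K)$ be the Weil restriction, with the natural maps $\pi:X_K\to M_K$ and $\nu:X_K\to X$. Over $\bar k$ we have $X=M^p$. The Galois group acts on the Chow ring by permuting the factors transitively, so some element acts as a $p$-cycle. Put $\tau=\nu_*\pi^*:\Ch^*(M)\to\Ch^*(X)$. This map commutes with Steenrod operations. Its image consists of numerically trivial classes, because $X_K$ is anisotropic over $k$.

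The class $\tau(pt)\in\Ch^m(X)$ is represented by $f:\pi^{-1}(pt)\to X$, and $N_f$ is trivial. Over $\bar k$, the cycle of $f$ is the sum of the fibres of the $p$ projections $M^p\to M$, so its $p$-th power has degree $p!$. By (\ref{basic}),
\begin{equation}\label{nonzero}
\la1;1\ra_f=(p-1)!\neq0.
\end{equation}

Suppose first that $r\neq r_n$ for all $n$. Take $M=(\pp^1)^r$. All Steenrod operations of positive degree vanish on $M^p$, so (\ref{hyp}) holds. By Proposition \ref{invariance} and (\ref{nonzero}), the class $u=\tau(pt)$ does not have anisotropic support. Here $\dim(X)=pr=\beta(r)$.

Suppose now that $r=r_n$ with $n\geq2$. Take $M=\pp^p\times(\pp^1)^{r-1}$. Its dimension $m=r+p-1$ is divisible by $p$. Let us check (\ref{hyp}), with $m$ in place of $r$, by computing in the monomial basis of $\Ch^*(M^p)$.
\begin{itemize}
\item If $y$ has codimension $m$, then $P^m(y)=y^p$ is a combination of $p$-th powers of monomials. The top monomial is not a $p$-th power, since $M$ has a factor $\pp^1$. So $\deg P^m(y)=0$.
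\item If $y$ has codimension $m+p^j-1$ with $j\geq1$, this codimension is prime to $p$. A $p$-cycle then fixes no monomial of this degree. So the Galois-invariant class $y_{\bar k}$ is a sum of orbits of length $p$, and $\deg P^{m-r_j}(y)=0$.
\end{itemize}
Thus $\tau(pt)$ does not have anisotropic support. Put $u=\tau(\eta\times pt)\in\Ch^r(X)$, where $\eta$ is the hyperplane class of $\pp^p$. Then $P^1(u)=\tau(\eta^p\times pt)=\tau(pt)$. If $u$ were supported on an anisotropic $Z$, then $u$, and hence $P^1(u)$, would vanish on $X\setminus Z$. So $\tau(pt)$ would be supported on $Z$, a contradiction. Here $\dim(X)=p(r+p-1)=\beta(r)$.

For $d>\beta(r)$, pull $u$ back to $X\times\pp^{d-\beta(r)}$. It remains numerically trivial. If it were supported on an anisotropic $Z$, then $u$ would be supported on $Z\cap(X\times pt)$, which is impossible. This proves part $(3)$, and with it Theorem \ref{main}. \qed

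\section{Cycles of codimension at most $p$}

For $r\leq p$, the classes with anisotropic support can be described on varieties of any dimension. They are exactly the classes to which the $K_0$-method of \cite{IN} applies directly. The ``if'' part below strengthens \cite[Proposition 6.1]{IN} for $\ff_p$-coefficients.

\begin{proposition}
Let $1\leq r\leq p$. A class $u\in\Ch^r(X)$ has anisotropic support if and only if $u=c_r(V)$ for some $V\in K_0(X)$ such that $c_i(V)$ is numerically trivial for all $i>0$.
\end{proposition}

\begin{proof}
For a subvariety $Z'$ of codimension $r$ we have $c_i(O_{Z'})=0$ for $0<i<r$, and $c_r(O_{Z'})=(-1)^{r-1}(r-1)!\,[Z']$, by \cite[Example 15.3.1]{Fu}. So, if $u$ is supported on an anisotropic $Z$, then $u=c_r(V)$ for an integral combination $V$ of structure sheaves of subvarieties of $Z$. All $c_i(V)$ with $i>0$ vanish on $X\setminus Z$, and hence are numerically trivial.

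Conversely, as in Step 1 of Proposition \ref{criterion}, we may replace $V$ by a globally generated vector bundle of rank $s\geq r$ with the same Chern classes modulo $p$. Let $Y\subset X\times\pp^{s-r}$ be the zero scheme of the generic section of $V\boxtimes O(1)$. Its class $\sum_{i\geq r}c_i(V)\eta^{s-i}$ is numerically trivial and projects to $u$. By Lemma \ref{generic}, $Y$ is anisotropic. The non-empty fibres of $Y\to X$ are linear subspaces, so each point of the image lifts to a point of $Y$ with the same residue field. Hence the image is anisotropic.
\end{proof}

\begin{remark}
For $r>p$ and $d\geq\beta(r)$ we have no such description of individual classes. Also, part $(3)$ of Theorem \ref{main} shows that the codimension $pr$ in part $(1)$ is optimal whenever $r$ is not one of the $r_n$. For $r=r_n$ with $n\geq2$ and $d\geq\beta(r)$, we do not know whether it can be raised to $\beta(r)$.
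\end{remark}

\end{document}
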